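\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}

\numberwithin{equation}{section}

\begin{document}

\title{Finite endomorphisms of Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the image of an endomorphism of a Weyl algebra $A$ in
characteristic zero. Lauritzen and Thomsen proved that $S=A$ whenever $A$ is
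a finitely generated left or right $S$-module. We give a short proof, which
relies only on Hilbert's basis theorem and the Nullstellensatz over $\ZZ$.
The inner derivations given by the generators of $S$ are nilpotent modulo
every prime. Finite generation makes them locally nilpotent in characteristic
zero, and Taylor's formula then yields $S=A$.
\end{abstract}

\section*{Introduction}

Let $K$ be a field of characteristic zero, $A=A_n(K)$ the $n$-th Weyl algebra
and $S$ the image of a $K$-algebra endomorphism $\varphi$ of $A$. Contrary to
Dixmier's conjecture, $S$ can be a proper subalgebra (see
\cite[\S1]{KF}, \cite{KK} and the references there). Lauritzen and Thomsen
\cite[Theorem 3.3]{LT} showed that this cannot happen if $A$ is finitely
generated as a left or right $S$-module, which settled a question from
\cite{LT15}. The purpose of this note is to give an elementary proof of their
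theorem (see Theorem \ref{theorem:main}).

The proof in \cite{LT} takes place on the center of the Weyl algebra in large
characteristic $p$. There $\varphi$ induces an endomorphism of affine space,
which is finite by the theory of Azumaya algebras and \'etale by a theorem of
Tsuchimoto \cite[Corollary 3.3]{Ts05} (sharpened in \cite{LT26}). Degree
bounds for integral equations and an ultraproduct reduce its invertibility to
the simple connectedness of affine space in characteristic zero. A degree
bound for inverses and a second ultraproduct carry the conclusion back to $K$.
A footnote in \cite{LT} records Brion's observation that the invertibility
also follows from the computation of the prime to $p$ fundamental group of
affine space.

None of these results is needed below, because we transfer a different
statement from characteristic $p$. The images of the generators of $A$ define
commuting inner derivations $D_1,\dots,D_{2n}$, which act on $S$ as partial
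derivatives. Counting dimensions shows that $D_i^p$ vanishes modulo $p$, for
every endomorphism and every prime. The finiteness assumption allows us to
divide by almost all $p$ inside a finitely generated module over a commutative
ring, and the Nullstellensatz then shows that $D_i$ is locally nilpotent (see
Proposition \ref{proposition:nilpotent}). Thus every element of $A$ has a
finite Taylor expansion, which exhibits it as an element of $S$.

The individual ingredients have earlier sources. The basis in Lemma
\ref{lemma:modp} is due to Tsuchimoto \cite{Ts03} (see also
\cite[Theorem 1.7]{LT15}), and the descent to a finitely generated ring in
Theorem \ref{theorem:main} is that of \cite[Lemma 3.2]{LT}. We include the
short proofs of both. Taylor expansion with respect to the $D_i$ underlies
Bavula's inversion formula \cite{Bavula07}. Drawing conclusions in
characteristic zero from nilpotent $p$-curvature goes back to Katz \cite{Katz},
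and controlling reductions through an associated graded module is the usual
device of generic freeness, familiar from the theory of $p$-supports
\cite{Bitoun}. The closest argument that we know of is due to Kanel-Belov and
Fedorov \cite{KF}. To disprove a lifting conjecture of Kontsevich, they obtain
a locally nilpotent operator from an equation of the arithmetic support of a
bimodule, and then use a finite Taylor expansion. Our contribution is the
observation that an elementary argument of this kind proves the whole theorem.

We start with the commutative algebra that is needed.

\section{Reduction modulo primes}

A ring is called finitely generated if it is finitely generated as a
$\ZZ$-algebra. We use two classical facts. A finitely generated commutative
ring is Noetherian (Hilbert's basis theorem), and its quotient by any maximal
ideal is a finite field (the Nullstellensatz over $\ZZ$, see
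\cite[Chapter V, \S3.4]{Bourbaki}). The letter $p$ always denotes a prime
number.

\begin{lemma}\label{lemma:commutative}
Let $M$ be a finitely generated module over a finitely generated commutative
ring $T$.
\begin{enumerate}[(i)]
\item\label{item:torsion}
There is an integer $N\geq 1$ such that multiplication by $p$ is injective on
$M$ for all $p\nmid N$.
\item\label{item:nilpotent}
If $t\in T$ and $t^pM\subset pM$ for all $p$, then some power of $t$
annihilates $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of finite additive order form a submodule of $M$. It is finitely
generated, hence killed by an integer $N\geq 1$. This gives \ref{item:torsion}.

If no power of $t$ annihilates $M$, then $M[1/t]$ is a non-zero finitely
generated $T[1/t]$-module. It therefore has a simple quotient $T[1/t]/\fm$.
This is a finite field, say of characteristic $p$, and $t$ is invertible in
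it. But it is killed by $t^p$ if $t^pM\subset pM$. This proves
\ref{item:nilpotent}.
\end{proof}

\section{The Weyl algebra}

For a commutative ring $R$, the Weyl algebra $A_n(R)$ is the $R$-algebra with
generators $z_1,\dots,z_{2n}$ and relations
$$
[z_i,z_j]=[z_{n+i},z_{n+j}]=0,\qquad [z_{n+i},z_j]=\delta_{ij}
\qquad (1\leq i,j\leq n).
$$
For $\alpha\in\NN^{2n}$ we write $|\alpha|=\sum\alpha_i$,
$\alpha!=\prod\alpha_i!$ and $z^\alpha=z_1^{\alpha_1}\cdots z_{2n}^{\alpha_{2n}}$,
and we use the same notation for monomials in other $2n$-tuples. Being an
iterated Ore extension of $R[z_1,\dots,z_n]$, the algebra $A_n(R)$ is a free
$R$-module on the $z^\alpha$. The \emph{coefficients} of an element are its
coordinates in this basis. In particular, $A_n(R)/pA_n(R)=A_n(R/pR)$, and
$A_n(R)\subset A_n(K)$ if $R$ is a subring of $K$.

\subsection{The derivations of an endomorphism}

Given an $R$-algebra endomorphism $\varphi$ of $A_n(R)$, we put
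$y_j=\varphi(z_j)$ and define inner derivations $D_1,\dots,D_{2n}$ of $A_n(R)$
by
\begin{equation}\label{eq:D}
D_i(a)=[y_{n+i},a],\qquad D_{n+i}(a)=[a,y_i]\qquad(1\leq i\leq n).
\end{equation}
This notation is kept throughout. The $D_i$ commute with each other, since the
commutators $[y_i,y_j]$ are scalars. Moreover $D_i(y_j)=\delta_{ij}$ for
$1\leq i,j\leq 2n$, so by the Leibniz rule $D_i$ acts on the monomials
$y^\alpha$ as the formal partial derivative with respect to $y_i$. Hence
\begin{equation}\label{eq:dual}
D^\alpha(y^\alpha)=\alpha!,\qquad
D^\beta(y^\alpha)=0\quad\text{if $|\beta|\geq|\alpha|$ and $\beta\neq\alpha$.}
\end{equation}
For $\varphi=\mathrm{id}$ we see that an element is central exactly when its
formal partial derivatives vanish. Thus the $z_j^p$ are central if $pR=0$, and
the center of $A_n(K)$ is $K$ if $K$ is a field of characteristic zero.

\subsection{Positive characteristic}

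\begin{lemma}\label{lemma:modp}
Suppose that $pR=0$ and let $\varphi$ be an $R$-algebra endomorphism of
$B=A_n(R)$. Then $D_i^p=0$ for all $i$, and any element of $B$ that commutes
with $y_1,\dots,y_{2n}$ is central.
\end{lemma}
\begin{proof}
Let $I=\{0,\dots,p-1\}^{2n}$. The monomials $z^\alpha$ with $\alpha\in I$ form
a basis of $B$ over the central subring $Z=R[z_1^p,\dots,z_{2n}^p]$. It
suffices to show that the $y^\alpha$ with $\alpha\in I$ also form a basis. The
second claim is then immediate, and the first follows because $D_i^p$ is
$Z$-linear and kills these monomials.

Let $\fm$ be a maximal ideal of $Z$. Then $B/\fm B$ is an algebra of dimension
$|I|$ over the field $Z/\fm$, and the $D_i$ act linearly on it. Suppose that
$\sum_{\alpha\in I}c_\alpha y^\alpha=0$ is a non-trivial linear relation in
$B/\fm B$, and pick $\beta$ with $c_\beta\neq0$ and $|\beta|$ maximal. By
\eqref{eq:dual}, applying $D^\beta$ gives $\beta!\,c_\beta=0$, which is
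impossible since $p\nmid\beta!$. So the determinant of the matrix expressing
$(y^\alpha)_{\alpha\in I}$ in the basis $(z^\alpha)_{\alpha\in I}$ lies in no
maximal ideal of $Z$. It is therefore a unit.
\end{proof}

\subsection{Characteristic zero}

\begin{lemma}\label{lemma:taylor}
Let $K$ be a field of characteristic zero and $\varphi$ a $K$-algebra
endomorphism of $A=A_n(K)$. If $a\in A$ is killed by a power of each $D_i$,
then $a\in\varphi(A)$.
\end{lemma}
\begin{proof}
We first show that an element $c$ killed by all the $D_i$ lies in $K$. Let
$R\subset K$ be the ring generated by the coefficients of
$c,y_1,\dots,y_{2n}$. By Lemma \ref{lemma:modp}, the image of $c$ in
$A_n(R/pR)$ is central for every $p$. So any coefficient $r$ of a commutator
$[c,z_j]$ lies in $pR$ for every $p$. Lemma
\ref{lemma:commutative}\ref{item:nilpotent} with $T=M=R$ shows that $r$ is
nilpotent, hence zero. Thus $c$ is central and $c\in K$.

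As the $D_i$ commute, there is $d\geq0$ such that $D^\beta(a)=0$ whenever
$|\beta|\geq d$. We use induction on $d$, noting that $a=0$ if $d=0$. If $d>0$
and $|\alpha|=d-1$, then $D^\alpha(a)$ is killed by all the $D_i$, so it is a
scalar. Therefore
$$
s=\sum_{|\alpha|=d-1}\frac{D^\alpha(a)}{\alpha!}\,y^\alpha
$$
belongs to $\varphi(A)$. By \eqref{eq:dual} we have $D^\beta(a-s)=0$ whenever
$|\beta|\geq d-1$, and $a-s\in\varphi(A)$ by induction.
\end{proof}

\section{The main result}

The next proposition is where finite generation enters. It is stated for
bimodules, so that it covers the left and the right case together.

\begin{proposition}\label{proposition:nilpotent}
Let $R$ be a finitely generated subring of a field of characteristic zero, and
$\varphi$ an $R$-algebra endomorphism of $B=A_n(R)$. If $B$ is finitely
generated as a $\varphi(B)$-bimodule, then every $b\in B$ is killed by a power
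of each $D_i$.
\end{proposition}
\begin{proof}
Choose a finite set $G$ of bimodule generators with $b\in G$. The polynomial
ring $T=R[t_1,\dots,t_{2n}]$ acts on $B$, with $t_i$ acting as $D_i$. Define
$$
F_{-1}=0,\qquad F_0=TG,\qquad F_{k+1}=F_k+y_1F_k+\cdots+y_{2n}F_k\quad(k\geq0).
$$
Each $F_k$ is a $T$-submodule of $B$, because
\begin{equation}\label{eq:leibniz}
D_i(y_ja)=y_jD_i(a)+\delta_{ij}\,a.
\end{equation}
The union of the $F_k$ contains $G$, and is stable under the $D_i$ and under
left multiplication by the $y_j$. By \eqref{eq:D} it is also stable under
right multiplication by the $y_j$. Hence it is all of $B$.

Left multiplication by $y_j$ induces an operator $Y_j$ of degree one on
$$
\gr B=\bigoplus_{k\geq0}F_k/F_{k-1}.
$$
The $Y_j$ commute with each other since the $[y_i,y_j]$ are scalars, and with
$T$ by \eqref{eq:leibniz}. So $\gr B$ is a module over the commutative
polynomial ring $T[Y_1,\dots,Y_{2n}]$, and it is generated by $G\subset F_0$.
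Let $N$ be the integer that Lemma \ref{lemma:commutative}\ref{item:torsion}
provides for this module. Then
\begin{equation}\label{eq:pure}
F_0\cap pB=pF_0\qquad\text{for } p\nmid N.
\end{equation}
Indeed, if $pa\in F_0$ with $a\in F_k\setminus F_{k-1}$ and $k\geq1$, then the
class of $a$ would be a non-zero element of $\gr B$ killed by $p$.

Lemma \ref{lemma:modp}, applied over $R/pR$, gives $D_i^p(B)\subset pB$.
Together with \eqref{eq:pure} this shows that
$$
(Nt_i)^pF_0\subset pF_0
$$
for $p\nmid N$. For $p\mid N$ the same inclusion is trivial. By Lemma
\ref{lemma:commutative}\ref{item:nilpotent}, a power of $Nt_i$ annihilates the
finitely generated $T$-module $F_0$. Since $b\in F_0$ and $B$ has no
$\ZZ$-torsion, a power of $D_i$ kills $b$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{LT}}]\label{theorem:main}
Let $S$ be the image of a $K$-algebra endomorphism $\varphi$ of $A=A_n(K)$,
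where $K$ is a field of characteristic zero. If $A$ is a finitely generated
left $S$-module or a finitely generated right $S$-module, then $S=A$.
\end{theorem}
\begin{proof}
Let $G$ be a finite set of generators of $A$ as a left $S$-module, with
$1\in G$. For $g\in G$ and $1\leq j\leq 2n$, write
\begin{equation}\label{eq:generators}
g\,z_j=\sum_{h\in G}\varphi(a_{gjh})\,h,\qquad a_{gjh}\in A.
\end{equation}
Let $R\subset K$ be the ring generated by the coefficients of the finitely
many elements $y_j$, $g$ and $a_{gjh}$. Then $\varphi$ restricts to an
endomorphism of $B=A_n(R)$. The $R$-submodule $\sum_{g\in G}\varphi(B)g$ of $B$
contains $1$, and by \eqref{eq:generators} it is stable under right
multiplication by every $z_j$. It is therefore equal to $B$. If $G$ instead
generates $A$ as a right module, then reversing the products gives
$B=\sum_{g\in G}g\,\varphi(B)$.

In both cases $B$ is a finitely generated $\varphi(B)$-bimodule. By
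Proposition \ref{proposition:nilpotent}, every $z_j$ is killed by a power of
each $D_i$. Lemma \ref{lemma:taylor} now gives $z_j\in S$ for all $j$, so that
$S=A$.
\end{proof}

\begin{remark}
Proposition \ref{proposition:nilpotent} fails with the field $K$ in place of
$R$. Indeed, $A$ is a finitely generated $S$-bimodule for every $\varphi$ by a
theorem of Bavula \cite{Bavula01}, whereas Lemma \ref{lemma:taylor} shows that
the $D_i$ cannot all be locally nilpotent when $S\neq A$. Thus for each
counterexample to Dixmier's conjecture, the bimodule $A_n(R)$ fails to be
finitely generated for every finitely generated ring $R\subset K$ over which
$\varphi$ is defined. This is the obstruction discussed in the introduction of
\cite{LT}.
\end{remark}

\end{document}
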